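\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Digit expansions by counting words]{Digit expansions in different bases: a proof by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, 11K55, 28A80.}
\keywords{digit expansion, irrational rotation, Furstenberg's intersection problem}

\begin{abstract}
Burrell and Yu proved that only $O_\epsilon(N^\epsilon)$ integers up to $N$ can be written with the digits $0,1$ in both base $4$ and base $5$. Their proof rests on a uniform version of the Shmerkin--Wu intersection theorem. We give a two-page elementary proof, whose only inputs are Fekete's lemma and the equidistribution of the multiples of an irrational number. The same counting argument recovers their theorems on bases $3$ and $4$ and on digit-special numbers.
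\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A number that looks simple in one base is expected to look complicated in any unrelated base. A well-known test of this principle is the following conjecture about the sequence A146025 of \cite{OEIS}.

\begin{conj}\label{conj}
No integer greater than $82000$ can be written with the digits $0,1$ alone in each of the bases $3$, $4$ and $5$.
\end{conj}

Burrell and Yu \cite[Theorem 1.2]{BY} showed that any exceptions are very rare, even when base $3$ is ignored. The purpose of this paper is to give a simple proof of their theorem.

\begin{thm}\label{main}
Let $S$ be the set of non-negative integers all of whose digits in base $4$ and in base $5$ are $0$ or $1$. For every $\epsilon>0$ there is $C_\epsilon>0$ such that
\[
\#(S\cap[1,N])\leq C_\epsilon N^\epsilon\qquad\text{for all } N\geq 1.
\]
\end{thm}

The proof in \cite{BY} rescales the integers onto slices of a product of two Cantor sets. It then applies a uniform form of Furstenberg's intersection conjecture \cite{Fu70}, and this is where the difficulty lies. Shmerkin \cite{Sh} proved that conjecture using an inverse theorem for $L^q$ norms of convolutions, and Wu \cite{Wu} proved it using CP-chains and Sinai's factor theorem. The uniform form used in \cite{BY} is due to Yu \cite{Yu} and also depends on Sinai's theorem. Glasscock, Moreira and Richter \cite{GMR} later deduced a generalisation of Theorem \ref{main} from Shmerkin's work. The simplest earlier proof of the conjecture known to us is Austin's \cite{Au}. It combines the main technical theorem of \cite{Fu70} with the relative Shannon--McMillan--Breiman theorem and Marstrand's slicing theorem, and it bounds the Hausdorff dimension of each individual slice.

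Our proof uses none of these tools and works directly with the integers. If two elements of $S$ first differ at the place $4^j$, their digits just below that place determine $j\log 4/\log 5$ modulo $1$ very accurately. Lemma \ref{key} says that the letters of a word can locate an irrational rotation this well only at a vanishing proportion of positions. So the tree of expansions of $S$ rarely forks, and it has few leaves.

The lemma also gives the other principal results of \cite{BY}, namely their Theorems 1.4 and 1.6. Let $\mathcal S(n)$ count the integers in $[4^n,4^{n+1})$ that use only the digits $0,1$ in bases $3$ and $4$, and write $\{\cdot\}$ for the fractional part.

\begin{thm}\label{34}
For every $\epsilon>0$ we have $\mathcal S(n)=O_\epsilon(4^{n(\log 2/\log 3-1/2+\epsilon)})$. Moreover, $\mathcal S(n)=0$ whenever $3^{\{n\log 4/\log 3\}}\in[3/2,9/4]$, and these $n$ have density $\log(3/2)/\log 3\approx 0.36907$.
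\end{thm}

Following \cite{BY}, call $x\geq0$ \emph{digit-special} if, for every $b\geq 3$, some digit is absent from its base $b$ expansion. Terminating expansions are used where they exist. As in \cite{BY}, the result on these numbers is conditional.

\begin{conj}[Schanuel]
If $z_1,\dots,z_n\in\mathbb C$ are linearly independent over $\Q$, then at least $n$ of the numbers $z_1,\dots,z_n,e^{z_1},\dots,e^{z_n}$ are algebraically independent.
\end{conj}

\begin{thm}\label{special}
Under Schanuel's conjecture, there are $O_\epsilon(N^\epsilon)$ digit-special integers up to $N$ for every $\epsilon>0$, and the digit-special numbers in $[0,1]$ have box and Hausdorff dimension zero.
\end{thm}

Theorem \ref{main} is proved in Sections \ref{words} and \ref{binary}, and the other two theorems in Section \ref{general}. Section \ref{discuss} explains which ideas come from earlier work.

\section{Preliminaries}

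We need two classical facts.

\subsection{Submultiplicative sequences}
Fekete's lemma states that if $Z_n\geq 1$ and $Z_{m+n}\leq Z_mZ_n$ for all $m,n\geq1$, then $Z_n^{1/n}$ converges to a finite limit.

\subsection{Equidistribution}\label{equi}
Let $\mu$ be Lebesgue measure on $\T^d=\R^d/\Z^d$. Only $d=1$ is needed for Theorem \ref{main}. A \emph{box} is a product of $d$ arcs. Given $M\geq1$ boxes, put two points in the same class if they belong to the same boxes. There are at most $(4M)^d$ classes, since in each coordinate the endpoints cut the circle into at most $2M$ points and $2M$ open arcs. A \emph{step function} is a function that is constant on the classes of some finite family of boxes.

Call $\alpha\in\T^d$ \emph{irrational} if its coordinates together with $1$ are linearly independent over $\Q$. Then $m\alpha$ is also irrational for each integer $m\geq1$. For irrational $\alpha$ and any step function $f$, Weyl's theorem \cite[Chapters 1 and 2]{KN} gives
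\begin{equation}\label{weyl}
\lim_{K\to\infty}\frac1K\sum_{i=0}^{K-1}f(\theta+i\alpha)=\int f\,d\mu\qquad\text{uniformly in }\theta\in\T^d.
\end{equation}

\section{Words and irrational rotations}\label{words}

Let $\Sigma$ be a finite alphabet, and write $|u|$ for the length of a word $u$ over $\Sigma$. Let $\alpha\in\T^d$ be irrational. Suppose that each non-empty word $u$ is assigned a finite, possibly empty, union of boxes $U(u)\subset\T^d$, and that
\begin{equation}\label{small}
\mu(U(u))\leq C\rho^{-|u|}
\end{equation}
for some constants $C\geq1$ and $\rho>1$. Given $w=w_1\cdots w_n\in\Sigma^n$ and $\theta\in\T^d$, call $j\in\{1,\dots,n\}$ a \emph{hit} for $(w,\theta)$ if
\[
\theta+j\alpha\in U(w_i\cdots w_j)\qquad\text{for all }1\leq i\leq j.
\]
Let $h(w,\theta)$ be the number of hits, and put $h(w)=\max_\theta h(w,\theta)$.

\begin{lma}\label{key}
We have $\max_{w\in\Sigma^n}h(w)=o(n)$ as $n\to\infty$.
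\end{lma}

\subsection{Proof of Lemma \ref{key}}
Cutting a word in two only removes conditions from the definition of a hit, so
\begin{equation}\label{cut}
h(uv,\theta)\leq h(u,\theta)+h(v,\theta+|u|\alpha).
\end{equation}
In particular $h(uv)\leq h(u)+h(v)$. By Fekete's lemma we may define, for $\lambda\geq 1$,
\[
Z_n(\lambda)=\sum_{w\in\Sigma^n}\lambda^{h(w)},\qquad P(\lambda)=\lim_{n\to\infty}Z_n(\lambda)^{1/n}.
\]
We will show that
\begin{equation}\label{claim}
P(\rho\lambda)\leq P(\lambda)\qquad\text{for all }\lambda\geq1.
\end{equation}
This suffices. It gives $P(\rho^t)\leq P(1)=\#\Sigma$ for every integer $t\geq1$. Since $\rho^{t\,h(w)}\leq Z_n(\rho^t)$ for each $w\in\Sigma^n$, it follows that
\[
\limsup_{n\to\infty}\ \max_{w\in\Sigma^n}\frac{h(w)}n\leq\frac{\log\#\Sigma}{t\log\rho},
\]
and we let $t\to\infty$.

To prove \eqref{claim}, fix $\lambda\geq1$ and $m\geq 1$. We estimate from both sides the integral of the step function
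\[
f(\theta)=\sum_{u\in\Sigma^m}(\rho\lambda)^{h(u,\theta)}.
\]

\emph{Upper bound.} If $h(u,\theta)=r\geq1$, then some $j\geq r$ is a hit, and $\theta+j\alpha\in U(u_1\cdots u_j)$. Summing \eqref{small} over $j\geq r$ gives
\[
\mu\{\theta:h(u,\theta)=r\}\leq C'\rho^{-r},\qquad C'=C/(1-\rho^{-1}).
\]
This also holds for $r=0$, as $C'\geq1$. Therefore
\begin{equation}\label{upper}
\int f\,d\mu\leq\sum_{u\in\Sigma^m}\sum_{r=0}^{h(u)}C'\lambda^r\leq C'(m+1)Z_m(\lambda).
\end{equation}

\emph{Lower bound.} Let $K\to\infty$, with $m$ still fixed. The functions $\theta\mapsto h(u,\theta+im\alpha)$, for $u\in\Sigma^m$ and $0\leq i<K$, are all constant on the classes of one family of $O(K)$ boxes. Let $\Theta$ contain one point from each class, so that $\#\Theta=O(K^d)$. Write $w\in\Sigma^{Km}$ as $u^{(0)}\cdots u^{(K-1)}$ with each $u^{(i)}\in\Sigma^m$. By \eqref{cut},
\[
h(w)\leq\max_{\theta\in\Theta}\sum_{i=0}^{K-1}h(u^{(i)},\theta+im\alpha).
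\]
Exponentiate, replace the maximum by a sum, and sum over $w$. The AM--GM inequality then gives
\[
Z_{Km}(\rho\lambda)\leq\sum_{\theta\in\Theta}\prod_{i=0}^{K-1}f(\theta+im\alpha)
\leq\sum_{\theta\in\Theta}\Big(\frac1K\sum_{i=0}^{K-1}f(\theta+im\alpha)\Big)^K.
\]
Take $K$-th roots and apply \eqref{weyl} to $m\alpha$. Since $(\#\Theta)^{1/K}\to1$, we obtain
\begin{equation}\label{lower}
P(\rho\lambda)^m\leq\int f\,d\mu.
\end{equation}

Together, \eqref{upper} and \eqref{lower} give $P(\rho\lambda)^m\leq C'(m+1)Z_m(\lambda)$. Taking $m$-th roots and letting $m\to\infty$ proves \eqref{claim}. \hfill$\square$

\section{Numbers with binary digits in bases 4 and 5}\label{binary}

\subsection{Proof of Theorem \ref{main}}
Put $\alpha=\log4/\log5$, which is irrational and less than $1$. All implied constants in this section are absolute.

\emph{Pairs.} Let $x,y\in S$ be distinct. Let $4^j$ be the largest place at which their base $4$ digits differ, and let $5^l$ be the largest place at which their base $5$ digits differ. We say that $x$ and $y$ \emph{split at $j$}. In either base, the lower places add up to less than a third of the given place, and corresponding digits differ by at most $1$. Hence
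\[
\xi=|x-y|/4^j\qquad\text{and}\qquad\eta=|x-y|/5^l
\]
both lie in $(2/3,4/3)$. From $4^j/5^l=\eta/\xi$ we get
\begin{equation}\label{phase}
5^l\in I_j:=[4^j/2,\ 2\cdot4^j)\qquad\text{and}\qquad j\alpha\equiv\log_5(\eta/\xi)\pmod 1.
\end{equation}

\emph{Words.} The intervals $I_0,I_1,\dots$ partition $[1/2,\infty)$, and each contains at most one power of $5$. For $x\in S$ define a letter
\[
w_j(x)\in\Sigma=\{0,1\}\times\{0,1,*\}
\]
as follows. Its first entry is the base $4$ digit of $x$ at the place $4^j$. Its second entry is the base $5$ digit of $x$ at the power of $5$ in $I_j$, or $*$ if there is no such power.

For $u,v\in\Sigma^m$, let $E(u,v)\subset\T$ be the set of points $j\alpha$, with $j\geq m$, for which some $x,y\in S$ split at $j$ and satisfy
\[
w_{j-m+1}(x)\cdots w_j(x)=u,\qquad w_{j-m+1}(y)\cdots w_j(y)=v.
\]
For such $x,y,j$, the words $u$ and $v$ list the digits of $x$ and $y$ at all places in $[2\cdot4^{j-m},2\cdot4^j)$. Read from the last letter backwards, they give the digits at $4^j,4^{j-1},\dots$ and, by \eqref{phase}, the digits at $5^l,5^{l-1},\dots$. In each base the higher places contribute nothing to $x-y$, and the lower places contribute $O(4^{j-m})$. So $u$ and $v$ alone, without knowledge of $j$, determine $\xi$ and $\eta$ to within $O(4^{-m})$. Since the logarithm is Lipschitz on $(2/3,4/3)$, it follows from \eqref{phase} that $E(u,v)$ lies in an arc of length $O(4^{-m})$.

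Let $U(u)$ be the union of these arcs over all $v$ with $E(u,v)\neq\emptyset$. Such a word $v$ has its stars in the same positions as $u$. It contains $m$ digits in base $4$ and at most $\alpha m+1$ digits in base $5$, so there are at most $2^{m+\alpha m+1}$ choices for it. Therefore
\[
\mu(U(u))=O(2^{m+\alpha m}\,4^{-m})=O(2^{-(1-\alpha)m}).
\]
This is \eqref{small} with $\rho=2^{1-\alpha}>1$.

\emph{Counting.} Suppose that $x\in S$ splits from some element of $S$ at $j\in\{1,\dots,n\}$. By the definition of $U$, the position $j$ is a hit for $(w_1(x)\cdots w_n(x),0)$. By Lemma \ref{key}, and allowing also for $j=0$, each $x\in S$ splits from other elements at no more than $r_n$ of the positions $0,\dots,n$, where $r_n=o(n)$ does not depend on $x$.

Read from the place $4^n$ downwards, the base $4$ expansions of the elements of $S\cap[0,4^{n+1})$ are the root-to-leaf paths of a binary tree. We have just shown that each path passes through at most $r_n$ forks. A binary tree with at most $r$ forks on each path has at most $2^r$ leaves, by induction on $r$. Hence
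\[
\#(S\cap[0,4^{n+1}))\leq2^{r_n}=2^{o(n)}.
\]
Taking $n=\lfloor\log_4N\rfloor$ completes the proof. \hfill$\square$

\section{Other bases and digit-special numbers}\label{general}

We now apply Lemma \ref{key} to arbitrary digit restrictions. The base $p$ digit of a real number $x$ at the place $p^l$, where $l\in\Z$, is $\lfloor x/p^l\rfloor\bmod p$. For a non-empty set $X\subset[0,\infty)$, let $B_p(\ell)$ be the number of strings that occur as $\ell$ consecutive base $p$ digits of an element of $X$. This sequence is non-decreasing and submultiplicative, with $B_p(0)=1$, and we put
\[
d_p(X)=\lim_{\ell\to\infty}\frac{\log B_p(\ell)}{\ell\log p}\in[0,1].
\]
As in \cite{BY}, integers $p_1,\dots,p_k\geq2$ are called \emph{strongly multiplicatively independent} if $1/\log p_1,\dots,1/\log p_k$ are linearly independent over $\Q$.

\begin{thm}\label{gen}
Let $k\geq2$, let $p_1,\dots,p_k$ be strongly multiplicatively independent, and put
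\[
\gamma=\max\Big\{0,\ \sum_{i=1}^kd_{p_i}(X)-(k-1)\Big\}.
\]
For every $\epsilon>0$ there is $C>0$ such that, whenever $0<\delta\leq\Delta$, each $\delta$-separated subset of $X\cap[0,\Delta]$ has at most $C(\Delta/\delta)^{\gamma+\epsilon}$ elements.
\end{thm}

Nearby numbers may now have very different expansions, so we use distances in place of splitting positions. Write $p=p_1$. The \emph{scale} of a pair $x\neq y$ is the integer $j$ with $p^{j-1}\leq2|x-y|<p^j$.

\begin{lma}\label{scales}
Let $F\subset\R$ be finite. Suppose that for each $x\in F$ the pairs $(x,y)$ with $y\in F\setminus\{x\}$ have at most $r$ different scales. Then $\#F\leq(2p)^r$.
\end{lma}

\begin{proof}
We use induction on $r$. The case $\#F\leq1$ is clear and covers $r=0$. Otherwise let $D>0$ be the diameter of $F$, and cut $F$ into at most $2p$ pieces of diameter at most $D/(2p)$. Each $x\in F$ is at distance at least $D/2$ from some point of $F$, and this pair has a larger scale than any pair within a piece. So every piece satisfies the hypothesis with $r-1$.
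\end{proof}

\subsection{Proof of Theorem \ref{gen}}
Write $d_i=d_{p_i}(X)$, $\sigma=d_2+\dots+d_k$ and $\alpha_i=\log p/\log p_i$. By hypothesis, $\alpha=(\alpha_2,\dots,\alpha_k)\in\T^{k-1}$ is irrational. It is enough to show that
\[
\#F=O(p^{(\gamma+2\epsilon)n})
\]
for every $p^t$-separated set $F\subset X\cap[0,p^{t+n}/2)$, uniformly in $t\in\Z$ and $n\geq1$. The elements of $F$ are distinguished by their digits at $p^t,\dots,p^{t+n-1}$, so $\#F\leq B_p(n)$. This settles the case $\sigma=k-1$, where $\gamma=d_1$. Assume from now on that $\sigma<k-1$.

\emph{Freezing digits.} Choose $\tau\in(0,1]$ and $\beta$ such that
\[
\tau d_1<\beta<k-1-\sigma\qquad\text{and}\qquad(1-\tau)d_1<\gamma+\epsilon.
\]
We may take $\tau=1$ if $d_1+\sigma<k-1$, and $\tau$ slightly below $(k-1-\sigma)/d_1$ otherwise. Fix an integer $L$ so large that $b=\lfloor\tau L\rfloor$ and $a=L-b$ satisfy
\[
B_p(a)\leq p^{(\gamma+\epsilon)L}\qquad\text{and}\qquad B_p(b)\leq p^{\beta L}.
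\]
Call the place $p^l$ \emph{frozen} if $0\leq(l\bmod L)<a$. Partition $F$ according to the base $p$ digits at the frozen places among $p^t,\dots,p^{t+n-1}$. There are at most $B_p(a)^{n/L+2}=O(p^{(\gamma+\epsilon)n})$ parts. It remains to show that each part has at most $(2p)^{o(n)}$ elements.

\emph{Words.} For $j\in\Z$, let the letter $w_j(x)$ consist of $k$ lists. The $i$-th list, which may be empty, gives in order the base $p_i$ digits of $x$ at the places in $[p^{j-1},p^j)$. These letters belong to a finite alphabet. For words $u,v$ of length $m$, let $E(u,v)\subset\T^{k-1}$ be the set of points $j\alpha$, with $j\in\Z$, for which some pair $x,y\in X$ of scale $j$ satisfies
\[
w_{j-m+1}(x)\cdots w_j(x)=u,\qquad w_{j-m+1}(y)\cdots w_j(y)=v,
\]
and agrees in base $p$ at the frozen places among $p^{j-m},\dots,p^{j-1}$.

Given such $x,y,j$, let $Q_i$ be the least integral power of $p_i$ with $Q_i\geq p^j$, and put $\eta_i=|x-y|/Q_i$. Then $1/(2pp_i)\leq\eta_i<1/2$. Since $\eta_1p^j=\eta_iQ_i$, we have
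\begin{equation}\label{phase2}
j\alpha_i\equiv\log_{p_i}(\eta_i/\eta_1)\pmod1\qquad(2\leq i\leq k).
\end{equation}
The words $u,v$ list the digits of $x,y$ at those places $Q_i/p_i,Q_i/p_i^2,\dots$ that are at least $p^{j-m}$. So they determine $\{x/Q_i\}$ and $\{y/Q_i\}$ to within $O(p^{-m})$. As $\eta_i<1/2$, the number $\eta_i$ is the distance from $\{x/Q_i\}-\{y/Q_i\}$ to the nearest integer, and it is determined to the same accuracy. By \eqref{phase2}, the set $E(u,v)$ lies in a box of measure $O(p^{-(k-1)m})$.

Let $U(u)$ be the union of these boxes over all $v$ with $E(u,v)\neq\emptyset$. In such a word $v$, the lists have the same lengths as in $u$. Once $j\bmod L$ is chosen, the frozen digits of $v$ are dictated by $u$. So the base $p$ digits of $v$ can be chosen in at most $LB_p(b)^{m/L+2}=O(p^{\beta m})$ ways. For $i\geq2$, its base $p_i$ digits can be chosen in at most $B_{p_i}(\lfloor\alpha_im\rfloor+1)=p^{(d_i+o(1))m}$ ways. Hence
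\[
\mu(U(u))\leq p^{(\beta+\sigma-(k-1)+o(1))m}
\]
uniformly in $u$, and \eqref{small} holds because $\beta+\sigma<k-1$.

\emph{Counting.} If distinct $x,y$ lie in the same part of $F$, their scale $j$ lies in $\{t+1,\dots,t+n\}$, and $j-t$ is a hit for $(w_{t+1}(x)\cdots w_{t+n}(x),t\alpha)$. The sets $U(u)$ do not depend on $F$, $t$ or $n$. By Lemmas \ref{key} and \ref{scales}, each part therefore has at most $(2p)^{o(n)}$ elements, uniformly in $F$ and $t$. \hfill$\square$

\subsection{Proof of Theorem \ref{34}}
Let $X$ be the set of non-negative integers that use only the digits $0,1$ in bases $3$ and $4$. Then $d_3(X)\leq\log2/\log3$ and $d_4(X)\leq1/2$, and $\log 3/\log 4$ is irrational. The upper bound follows from Theorem \ref{gen} with $\delta=1$ and $\Delta=4^{n+1}$.

For the second statement we compare leading digits, as in \cite{BY}. If $x\in X\cap[4^n,4^{n+1})$, then $1\leq x/4^n<4/3$, and $1\leq x/3^l<3/2$ for some $l$. Thus $3/4<4^n/3^l<3/2$, which forces $3^{\{n\log4/\log3\}}\in[1,3/2)\cup(9/4,3)$. The density follows from \eqref{weyl}. \hfill$\square$

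\subsection{Proof of Theorem \ref{special}}
Let $X$ be the set of digit-special numbers, and let $b\geq3$. Any string of consecutive base $b$ digits of an element of $X$ consists of a run of zeros, a string that omits some digit, and another run of zeros. Hence $B_b(\ell)\leq(\ell+1)^2\,b\,(b-1)^\ell$, and
\[
d_b(X)\leq\frac{\log(b-1)}{\log b}\leq1-\frac1{b\log b}.
\]
Take $p_i=4i+2$. The series $\sum_i1/(p_i\log p_i)$ diverges, so $\sum_{i=1}^kd_{p_i}(X)<k-1$ for some $k\geq2$.

We check that $p_1,\dots,p_k$ are strongly multiplicatively independent. Factorising $p_i$ expresses $\log p_i$ as an integer linear form $\Lambda_i$ in the logarithms of finitely many primes. These forms are distinct and each has coefficient $1$ at $\log2$, so no two are proportional. By unique factorisation and Schanuel's conjecture, the logarithms of the primes are algebraically independent. A rational relation $\sum_ic_i/\log p_i=0$ therefore gives an identity $\sum_ic_i/\Lambda_i=0$ of rational functions. Multiply it by $\Lambda_i$ and evaluate at a point where $\Lambda_i$ vanishes and the other forms do not. This gives $c_i=0$.

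Theorem \ref{gen} now applies with $\gamma=0$. Taking $\delta=1$ and $\Delta=N$ bounds the number of digit-special integers. Taking $\Delta=1$ and $\delta\to0$ shows that $X\cap[0,1]$ has upper box dimension zero, and hence Hausdorff dimension zero. \hfill$\square$

\section{Discussion and Open Problems}\label{discuss}

\subsection{Sources of the ideas}
That a change of scale acts as an irrational rotation, and that a pair of points records its phase, goes back to Furstenberg \cite{Fu70}. Wu \cite{Wu} saw that the sharp exponent comes from finding many slices near a single point, which corresponds to our fixing $u$ and counting only $v$. The plan of showing that each point has neighbours at few scales is Yu's notion of sparseness, and Lemma \ref{scales} is a finite version of a proposition in \cite{Yu}. Freezing digits is a form of the sumset decomposition used in \cite{BY}.

The closest earlier argument is Austin's \cite{Au}. Its central observation is that a rotation has zero entropy, so conditioning on its phase leaves the entropy of the digits unchanged. The bound $\#\Theta=O(K^d)$ plays that role here. Controlling a submultiplicative quantity uniformly through equidistribution is a standard device, used for instance in \cite{Sh}. The iteration of \eqref{claim} is similar in spirit to Tao's entropy decrement argument \cite{Tao}. What we believe to be new is Lemma \ref{key} and its proof through the inequality $P(\rho\lambda)\leq P(\lambda)$, which replaces the ergodic theory in \cite{Wu,Yu,Au}.

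\subsection{Independence of the bases}
Schanuel's conjecture is used only in Theorem \ref{special}, to make the rotation irrational. Corso and Shmerkin \cite{CS} have proved an intersection theorem that requires only pairwise multiplicative independence, using the deeper theory of $L^q$ dimensions. We do not know whether a counting argument can reach that generality.

\subsection{Finiteness}
Lemma \ref{key} shows that the tree of $S$ rarely forks, but it cannot rule out a thin infinite set. It therefore does not decide Conjecture \ref{conj}, or even whether $S$ is finite. The largest element of $S$ listed in entry A263684 of \cite{OEIS} is $82005$.

\end{document}
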